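\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\lv}{\operatorname{lv}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\qres}{\ensuremath{\mathsf{Q\text{-}Res}}}
\newcommand{\ld}{\ensuremath{\mathsf{LD\text{-}Q\text{-}Res}}}
\newcommand{\mld}{\ensuremath{\mathsf{mLD\text{-}Q\text{-}Res}}}
\newcommand{\old}{\ensuremath{\mathsf{oLD\text{-}Q\text{-}Res}}}
\newcommand{\qcdcl}{\ensuremath{\mathsf{QCDCL}}}
\newcommand{\qcube}{\ensuremath{\mathsf{QCDCL}^{\mathsf{Cube}}}}
\newcommand{\quni}{\ensuremath{\mathsf{QCDCL}^{\mathsf{Uni\text{-}Any}}}}
\newcommand{\qany}{\ensuremath{\mathsf{QCDCL}^{\mathsf{Any}}}}
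\newcommand{\Eq}{\mathtt{Equality}}

\title{Identifying the Proof System of QBF CDCL Solvers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{QBF, QCDCL, cube learning, proof complexity, long-distance Q-resolution}

\begin{document}

\begin{abstract}
CDCL SAT solving is polynomially equivalent to resolution. For its quantified counterpart QCDCL, equivalences with a calculus are known only after the algorithm has been changed. We determine the calculus that belongs to the standard algorithm.

We define ordered long-distance Q-resolution by a local side condition on the resolution rule, and prove that it is the weakest proof system that p-simulates QCDCL and is closed under restrictions. The proof gives a fixed re-encoding of formulas, with linearly many new variables, on which QCDCL with level-ordered decisions and first-UIP learning is p-equivalent to this calculus. Some re-encoding is unavoidable. For QCDCL with cube learning we prove the same theorem, with the modified long-distance Q-resolution of B\"ohm and Beyersdorff as the calculus.

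We then show that Q-resolution and the ordered, modified and full versions of long-distance Q-resolution form a chain with an exponential gap at each step. The last gap solves an open problem. It implies that QCDCL cannot simulate long-distance Q-resolution, whatever policies it uses for decisions, reductions and cube learning.
\end{abstract}

\maketitle

\section{Introduction}

Conflict-driven clause learning (CDCL) has an exact counterpart in proof complexity. Its runs yield resolution proofs \cite{BKS04}, and with suitable decisions and restarts it reproduces every resolution proof with polynomial overhead \cite{PD11,AFT11}. An intricate algorithm can therefore be studied through a calculus with a single rule.

For quantified Boolean formulas (QBF), the corresponding algorithm is QCDCL \cite{ZM02}. Its runs yield proofs in long-distance Q-resolution (\ld) \cite{ZM02,BJ12}, which extends Q-resolution (\qres) \cite{KKF95}. Beyersdorff and B\"ohm \cite{BB23} turned QCDCL into a formal proof system in order to find out \emph{which calculus corresponds to it}. They ruled out both obvious candidates: QCDCL is incomparable to \qres{} and exponentially weaker than \ld. Later work added further lower bounds \cite{BB23g}, cube learning \cite{BPB24a} and other decision orders \cite{BPB24b}. Most of the resulting variants are pairwise incomparable \cite{BB24}.

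Exact correspondences have been found for modified algorithms. If decisions ignore the prefix and propagation uses no universal reduction, one obtains \qres{} \cite{BB23}. If decisions ignore the prefix and the solver may choose which reductions to perform, one obtains a fragment of \ld{} called \mld{} \cite{BB24}. This leaves two questions. Which calculus describes the \emph{standard} algorithm? And is \mld{} really weaker than \ld, or does the most liberal version of QCDCL reach the full calculus? We answer both.

\subsection{Our contributions}

\subsubsection{A calculus for standard QCDCL}

The first question has to be posed with care. The calculi above are \emph{closed under restrictions}: fixing existential variables never makes a formula harder to refute. Standard QCDCL is not p-equivalent to any system with this property (Corollary~\ref{cor:notclosed}). The most one can ask for is therefore a weakest closed system that p-simulates it.

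We show that such a system exists and has a simple description. It is a fragment of \ld{} that we call \emph{ordered long-distance Q-resolution} (\old). Our main result (Theorem~\ref{thm:main}) says:
\begin{quote}
\emph{A proof system closed under restrictions p-simulates standard QCDCL if and only if it p-simulates} \old.
\end{quote}
Behind this is a polynomial-time map $\Phi\mapsto\Phi^*$ that preserves truth and adds $O(n)$ variables and clauses to a formula in $n$ variables. Every \old{} refutation of $\Phi$ of length $m$ becomes a QCDCL refutation of $\Phi^*$ of size $O(nm)$. Conversely, every QCDCL refutation of $\Phi^*$ yields an \old{} refutation of $\Phi$. The map depends on neither the proof nor its length. The solver decides in prefix order, propagates exhaustively with universal reduction, and learns first-UIP clauses.

In particular, on re-encoded formulas standard QCDCL simulates all of \qres. Every lower bound that separates QCDCL from \qres{} thus depends on the encoding.

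\subsubsection{Cube learning and free decisions lead to the same calculus}

Implemented solvers also learn cubes. We prove the same characterisation for level-ordered QCDCL with cube learning, now with \mld{} as the calculus. The two liberal decision policies $\mathsf{Uni\text{-}Any}$ and $\mathsf{Any}$ of \cite{BB23} also lead to \mld. Up to encoding, cube learning is therefore worth exactly as much for refutations as giving up the prefix order.

\subsubsection{QCDCL does not reach long-distance Q-resolution}

We give two transformations that lift any \qres{} lower bound for formulas with prefix $\exists\forall\exists$ to \old{} and to \mld, respectively (Theorems~\ref{thm:liftm} and~\ref{thm:lifto}). They yield the strict chain in Figure~\ref{fig:order}. In particular, \mld{} is exponentially weaker than \ld, which settles the question left open in \cite{BB24}. The separating formulas are hard for all decision policies, reduction policies and learning schemes, with or without cubes. Every formula that has one of them as a restriction is hard as well.

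\begin{figure}[ht]
\[
\begin{array}{ccccccc}
\qres&<&\old&<&\mld&<&\ld\\[2pt]
&&\uparrow&&\uparrow&&\\[2pt]
&&\qcdcl&&\qcube,\ \quni,\ \qany&&
\end{array}
\]
\caption{The sign $<$ denotes a p-simulation with an exponential separation. An arrow leads from a QCDCL system to the weakest proof system that p-simulates it and is closed under restrictions.}
\label{fig:order}
\end{figure}

\subsection{Organisation}

Section~\ref{sec:prelim} fixes notation and recalls the QCDCL models. Section~\ref{sec:calculi} defines the two calculi and shows that they capture conflict analysis. Section~\ref{sec:main} proves the characterisation, and Section~\ref{sec:order} proves the separations. Section~\ref{sec:compare} relates our re-encoding to earlier ones, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantified formulas}

A \emph{QCNF} $\Phi=\mathcal Q\cdot\phi$ consists of a prefix $\mathcal Q$ of alternating quantifier blocks and a set $\phi$ of non-tautological clauses, the \emph{axioms}. We assume that every variable of $\mathcal Q$ occurs in $\phi$. The \emph{level} $\lv(x)$ of a variable or literal is the number of its block, and $x$ is \emph{left of} $y$ if $\lv(x)<\lv(y)$.

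We treat clauses as sets of literals. A set of variables written inside a clause stands for the disjunction of its members. A variable $u$ is \emph{merged} in a clause if the clause contains both $u$ and $\bar u$. The \emph{reduction} $\red(C)$ is obtained from $C$ by deleting each universal literal that is not left of some existential literal of $C$.

Let $\rho$ be an assignment to some existential variables. The \emph{restriction} $\Phi|_\rho$ is obtained by deleting satisfied clauses and false literals, and then dropping from the prefix all variables that no longer occur. If $\Phi$ is false, then so is $\Phi|_\rho$.

\subsection{Proof systems}

All proof systems in this paper refute false QCNFs. A system $\mathsf P$ \emph{p-simulates} $\mathsf P'$ if $\mathsf P'$ refutations can be translated in polynomial time into $\mathsf P$ refutations of the same formula. We call $\mathsf P$ \emph{closed under restrictions} if a $\mathsf P$ refutation of $\Phi|_\rho$ can be computed in polynomial time from $\rho$ and a $\mathsf P$ refutation of $\Phi$. Systems with this property are also called natural \cite{BKS04,MS24}.

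\subsection{Q-resolution and long-distance Q-resolution}

A refutation in these calculi is a sequence of clauses ending in the empty clause $(\bot)$. Its \emph{length} is the number of clauses. Each clause is an axiom, the reduction of an earlier clause, or the \emph{resolvent}
\[
R=(D\setminus\{x\})\cup(E\setminus\{\bar x\})
\]
of earlier \emph{premises} $D\ni x$ and $E\ni\bar x$, where the \emph{pivot} $x$ is an existential literal. In \qres, no variable may be merged in $R$. In \ld, no existential variable may be merged in $R$, and the following must hold.
\begin{itemize}
\item[(L)] No universal variable that is left of $x$ and occurs in both premises is merged in $R$.
\end{itemize}

\subsection{QCDCL}

We use the model of \cite{BB23}, with universal reduction in propagation. A \emph{trail} is a sequence of literals on distinct variables, which we also read as an assignment. Let $C$ be an axiom or learned clause without a true literal.
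\begin{itemize}
\item $C$ is \emph{conflicting} if all its existential literals are false.
\item $C$ is \emph{unit} with literal $p$ if $p$ is its only unassigned existential literal and all its universal literals left of $p$ are false.
\end{itemize}
If some clause is conflicting, the trail ends, and one such clause is chosen as the \emph{conflict clause}. Otherwise, if some clause is unit, one such clause is chosen and its literal is \emph{propagated}, with that clause as \emph{antecedent}. Only if neither case applies is a literal \emph{decided}. Each decision opens a new \emph{decision level}.

In the standard system \qcdcl, decisions are \emph{level-ordered}: the decided variable has the least level among the unassigned variables. In \quni, the only requirement is that an existential variable is not decided before all universal variables left of it are assigned. In \qany{} there is no requirement.

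\emph{Conflict analysis} starts with the reduction $K$ of the conflict clause and visits the propagated existential literals $p$ in reverse order. Whenever $\bar p\in K$, it resolves $K$ with the reduced antecedent of $p$ and reduces the result. One clause of this sequence is learned. The solver then backtracks to an initial segment of the trail, or \emph{restarts} from the empty trail. A refutation ends when $(\bot)$ is learned, and its \emph{size} is the total length of its trails.

The model allows any clause of the sequence to be learned. Our upper bounds use only the usual scheme of solvers \cite{ZM02,Lon12}. A clause is \emph{asserting} if the latest decision level containing one of its existential literals contains exactly one of them, say $\ell$, this level begins with an existential decision, and the universal literals of the clause left of $\ell$ are false on earlier decision levels. The \emph{first-UIP} scheme learns the first clause of the sequence that is asserting or empty.

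The system \qcube{} is \qcdcl{} with cube learning \cite{BPB24a,CM25}. We need the following features of it.
\begin{itemize}
\item If a trail assigns all variables without a conflict and satisfies no learned cube, the solver chooses a subset of the trail that satisfies all axioms and learned clauses. It deletes from this subset the existential literals that are not left of one of its universal literals, and learns the result as a cube.
\item If all literals of a learned cube are true except for one unassigned universal literal $\ell$, then the cube is unit and propagates $\bar\ell$.
\item A cube with a false literal, or with two unassigned universal literals, has no effect on the trail.
\item Cubes assign only universal variables, and the analysis of conflicting clauses is unchanged.
\end{itemize}

\section{Two fragments of long-distance Q-resolution}\label{sec:calculi}

The rule of \ld{} treats its premises symmetrically. Conflict analysis does not, since one premise has served as an antecedent. The next definition records what this implies.

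\begin{defi}[modified and ordered long-distance Q-resolution]
Consider the following conditions on an \ld{} resolution step with premises $D$ and $E$.
\begin{itemize}
\item[(M)] No variable left of the pivot is merged in $D$.
\item[(O)] If a universal variable $u$ occurs in $D$ and is left of the pivot, and $w$ is merged in $E$, then $\lv(u)\le\lv(w)$.
\end{itemize}
In \mld, the premises of each step can be named so that (M) holds. In \old, they can be named so that (M) and (O) both hold. We call $D$ the \emph{light} premise.
\end{defi}

The calculus \mld{} is due to B\"ohm and Beyersdorff \cite{BB24}, while \old{} is new. Both lie between \qres{} and \ld, so they are sound and complete. They coincide on formulas with a single universal block.

We call a refutation in one of these calculi \emph{normal} if it is given by pairwise distinct \emph{lines} $C_1,\dots,C_m=(\bot)$ with two properties. Each line is the reduction of an axiom or the reduction of a permitted resolvent of two earlier lines, and each line except the last is used as a premise. Writing out the reductions gives an ordinary refutation of length at most $2m$.

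\begin{lem}\label{lem:normal}
Let $\mathsf P$ be \qres, \old{} or \mld. From $\rho$ and a $\mathsf P$ refutation of $\Phi$ of length $m$, one can compute in polynomial time a normal $\mathsf P$ refutation of $\Phi|_\rho$ with at most $m$ lines. In particular, $\mathsf P$ is closed under restrictions.
\end{lem}

\begin{proof}
Passing to $\Phi|_\rho$ may fuse blocks. It preserves the relative order of a universal and an existential variable, and it preserves inequalities $\lv(u)\le\lv(w)$. Hence the conditions on a resolution step are inherited in $\Phi|_\rho$ by subclauses of the premises that still contain the pivot.

To each clause $C$ of the refutation that $\rho$ does not satisfy, we assign a line $C'\subseteq C$. For an axiom, let $C'=\red(C|_\rho)$. If $C=\red(B)$, let $C'=B'$. This is a subclause of $C$ because $B'$ is reduced.

Now let $C$ be a resolvent. If $\rho$ assigns the pivot, the premise whose pivot literal is false is not satisfied, and we take its line. Otherwise neither premise is satisfied. If one of their lines lacks the pivot variable, we take that line. If both contain it, we resolve them and reduce. Finally, we remove repeated and unused lines.
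\end{proof}

The next proposition refines the soundness proof of \cite{BB23}. Its first part is the observation behind the definition of \mld{} in \cite{BB24}.

\begin{prop}\label{prop:extract}
A refutation of size $s$ in \qcube, \quni{} or \qany{} yields an \mld{} refutation of length $O(s)$. A \qcdcl{} refutation of size $s$ yields an \old{} refutation of length $O(s)$.
\end{prop}

\begin{proof}
Consider a step of conflict analysis that resolves the current clause $K$ with the reduced antecedent $D$ of $p$. Let $\mathcal T$ be the part of the trail before $p$. All existential literals of $K$ and of $D\setminus\{p\}$ are false at the end of the trail, so no existential variable is merged in the resolvent.

Each universal literal of $K$ comes from the conflict clause or from the antecedent of a later literal, so it is not true under $\mathcal T$. Each universal literal of $D$ left of $p$ is false under $\mathcal T$. Its negation therefore occurs in neither $K$ nor $D$. This gives (L) and (M).

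If $w$ is merged in $K$, then neither $w$ nor $\bar w$ is true under $\mathcal T$, so $w$ is unassigned. In \qcdcl, each universal variable $u$ of $D$ left of $p$ was assigned in $\mathcal T$ by a level-ordered decision. Hence $\lv(u)\le\lv(w)$, which is (O).

Concatenating the derivations of the learned clauses gives the refutation.
\end{proof}

The proof does not use that propagation is exhaustive. It therefore also covers solvers that omit some or all reductions during propagation, as in \cite{BB23,BB24}.

\section{Characterising QCDCL}\label{sec:main}

We now reverse Proposition~\ref{prop:extract}. The difficulty is that the solver cannot ignore anything. Before it decides a universal variable, it must assign all variables to the left, and it must follow every propagation that this causes. It may then run into a conflict unrelated to the step we wish to simulate.

We therefore attach a \emph{label} of new variables to every clause. A clause whose label is unassigned is inactive. Labels must be quantified innermost if they are to stay unassigned while universal variables are decided. There they block universal reduction. So we use three registers of label variables: an inner one for storing lines, an inner one for resolving them, and an outer one for reducing the resolvent. Conflict analysis itself moves clauses from one register to the next.

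\subsection{The re-encoding}

Let $\Phi=\exists X_1\forall U_1\cdots\forall U_k\exists X_{k+1}\cdot\phi$ have $n\ge1$ variables, where $k\ge1$. We allow $X_1$ and $X_{k+1}$ to be empty, and also $U_1$ if there is no universal variable. Let $L$ be the set of literals on the universal variables of $\Phi$, and put $N=2n$.

A \emph{register} $\mathcal R$ is a set of new variables $r^{\mathcal R}_{j,b}$ with $j\in[N]$ and $b\in\{0,1\}$. It comes with further new variables $Y^{\mathcal R}=\{y^{\mathcal R}_1,\dots,y^{\mathcal R}_N\}$. For $i\in[4^n]$, let $b_1\dots b_N$ be the binary expansion of $i-1$, and define the \emph{address}
\[
\mathcal R_i=\{r^{\mathcal R}_{j,b_j}: j\in[N]\}.
\]
Note that $\mathcal R_i\not\subseteq\mathcal R_{i'}$ for $i\ne i'$. We use three registers $S$, $W$ and $O$.

\begin{defi}[the formula $\Phi^*$]\label{def:star}
The prefix of $\Phi^*$ extends that of $\Phi$ as follows.
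\begin{itemize}
\item The \emph{outer} variables join $X_1$. They are $z$, the register $O$, the set $Q=\{q_\ell:\ell\in L\}$, and the \emph{selectors}. There is a selector $a_\ell$ for each literal $\ell$ whose variable is existential in $\Phi$ or lies in $S\cup W\cup\{f\}$.
\item A universal variable $v$ joins $U_1$.
\item The \emph{inner} variables join $X_{k+1}$. They are $f$, $f'$, the registers $S$ and $W$, and the sets $Y^S$, $Y^W$, $Y^O$, $G=\{g,g'\}$ and $H=\{h_\ell:\ell\in L\}$.
\end{itemize}
The axioms of $\Phi^*$ are
\begin{align}
&C\vee G\vee z && \text{for } C\in\phi,\label{c:ax}\\
&\bar y^{\mathcal R}_j\vee r^{\mathcal R}_{j,b}\vee z && \text{for } \mathcal R\in\{S,W,O\},\ j\in[N],\ b\in\{0,1\},\label{c:y}\\
&\bar t\vee Y^W\vee z && \text{for } t\in G\cup S,\label{c:sw}\\
&\bar t\vee Y^O\vee H\vee z && \text{for } t\in W,\label{c:wo}\\
&\bar t\vee Y^S\vee z && \text{for } t\in O\cup Q,\label{c:os}\\
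&\bar h_\ell\vee\ell\vee z,\quad \bar h_\ell\vee q_\ell\vee z && \text{for } \ell\in L,\label{c:h}\\
&\bar t\vee f\vee z && \text{for } t\in G\cup S,\label{c:f}\\
&\bar f\vee v,\quad \bar z\vee f',\quad \bar f'\vee v,\label{c:end}\\
&\bar a_\ell\vee\ell && \text{for each selector } a_\ell.\label{c:sel}
\end{align}
\end{defi}

Thus $\Phi^*$ has $O(n)$ new variables and $O(n)$ new clauses, and each old clause gains three literals. No axiom of $\Phi^*$ is changed by reduction.

\begin{lem}\label{lem:equiv}
$\Phi$ is a restriction of $\Phi^*$, and the two formulas have the same truth value.
\end{lem}

\begin{proof}
Setting all new existential variables to false satisfies \eqref{c:y}--\eqref{c:sel} and turns \eqref{c:ax} into $\phi$. So $\Phi$ is a restriction of $\Phi^*$, and if $\Phi$ is true then so is $\Phi^*$.

If $\Phi$ is false, the universal player follows a winning strategy for $\Phi$ and sets $v$ to false. Then \eqref{c:end} forces $f$, $f'$ and $z$ to be false, and \eqref{c:f} forces $g$ and $g'$ to be false. Hence one of the clauses \eqref{c:ax} is falsified.
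\end{proof}

\subsection{Stored clauses and preparations}

Fix a normal refutation $C_1,\dots,C_m$ of $\Phi$. It is an \old{} refutation if the solver is \qcdcl, and an \mld{} refutation for the other three systems. The lines are distinct, so $m\le4^n$. We process the lines in order and restart after every trail. For line $i$ the solver learns, in this order,
\begin{enumerate}
\item[(i)] $P\vee W_i\vee z$ for each of the two premises $P$ of $C_i$, or for the axiom $P$ with $C_i=\red(P)$;
\item[(ii)] $C_i\vee O_i\vee Q_i\vee z$, for a set $Q_i\subseteq Q$ defined in Lemma~\ref{lem:infer};
\item[(iii)] $C_i\vee S_i\vee z$.
\end{enumerate}
No other clauses are learned until all lines have been processed. We call these clauses and the axioms \eqref{c:ax} \emph{stored}. Their \emph{labels} are $W_i$, $O_i\cup Q_i$, $S_i$ and $G$, respectively.

We call \eqref{c:y}--\eqref{c:f} the \emph{wiring clauses}. Each of them contains $z$ and exactly one negated new variable. Every cube that we learn will contain $v$ and a literal of $L$. Hence cubes have no effect as long as no universal variable is assigned.

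To \emph{set} a literal $\ell$ that has a selector, we decide $a_\ell$ and then propagate $\ell$ and $\bar a_{\bar\ell}$ with \eqref{c:sel}. Variables in $O\cup Q$ are set by deciding them. A \emph{preparation} is a sequence of such settings, possibly followed by decisions that make all remaining selectors false. All its decisions are existential and on level~1, so every policy permits them.

A clause containing $z$ is \emph{protected} if it has an existential literal other than $z$ that is not false.

\begin{lem}\label{lem:prep}
Suppose that, at the end of a preparation, $f$ is not true and all clauses containing $z$ are protected. Then the preparation followed by the decision $\bar z$ is an initial segment of a trail. As long as this trail is continued without making $f$, $f'$ or a selector true, only unprotected clauses containing $z$ can be conflicting.
\end{lem}

\begin{proof}
Throughout the preparation, a clause containing $z$ is satisfied or has two unassigned existential literals. The clause $\bar z\vee f'$ also has two. The other clauses in \eqref{c:end} are not unit, because $v$ is unassigned and left of $f$ and $f'$, and they are not conflicting. The clauses \eqref{c:sel} cause exactly the propagations that belong to the settings. This proves the first claim.

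After the decision $\bar z$, a clause in \eqref{c:end} can be conflicting only if $f$ or $f'$ is true. A clause in \eqref{c:sel} is satisfied or has an unassigned selector. A protected clause is never conflicting. This proves the second claim.
\end{proof}

Several clauses may be unit at the same time, and the solver may choose among them. To justify a run of consecutive propagations, we thus only have to check that no conflict occurs before its end.

\subsection{Copying a clause}

\begin{lem}\label{lem:copy}
Let $P\vee A\vee z$ be a stored clause with label $A$, and let $(A,B)$ be one of
\[
(G,W_i),\qquad (S_j,W_i),\qquad (O_i\cup Q_i,S_i),\qquad (S_m,\{f\}).
\]
Suppose that every stored clause with label $B$ contains the negation of an existential literal of $P$. Then there is a trail from which the first-UIP scheme learns $P\vee B\vee z$.
\end{lem}

\begin{proof}
The preparation falsifies the existential literals of $P$ and the variables of $B$. Then we decide $\bar z$. If $B$ is an address of the register $\mathcal R$, we propagate $\bar y$ for all $y\in Y^{\mathcal R}$, using the clauses \eqref{c:y} that contain a variable of $B$. Next we propagate $\bar t$ for all $t\in A$, using \eqref{c:sw} or \eqref{c:os}. If $B=\{f\}$, we propagate these literals directly with \eqref{c:f}. Now $P\vee A\vee z$ is conflicting, and we take it as the conflict clause.

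No new variable other than a selector is ever true, so each wiring clause is protected by its negated new variable. A label different from $A$ and $B$ is not contained in $A\cup B$, so it protects its clauses. The clauses with label $B$ are protected by assumption. Those with label $A$ are protected until the last propagation. By Lemma~\ref{lem:prep}, we have described a trail.

The conflict clause is reduced. Conflict analysis resolves away $A$, then $Y^{\mathcal R}$ if it was used, and arrives at $P\vee B\vee z$. Each resolvent contains an inner variable, so nothing is reduced. Every clause before $P\vee B\vee z$ contains $z$ and a second literal from the decision level of $\bar z$, so it is not asserting. In $P\vee B\vee z$, all existential literals other than $z$ were assigned before $\bar z$, and no universal literal is left of $z$. Hence this clause is asserting.
\end{proof}

Lemma~\ref{lem:copy} provides the clauses in (i) and (iii). The only time that a stored clause with label $B$ already exists is when we copy the second premise of a line. The assumption then holds because the two premises contain opposite pivot literals.

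\subsection{Performing an inference}

\begin{lem}\label{lem:infer}
Suppose that the lines before $i$ have been processed and that the clauses in \textup{(i)} have been learned for line $i$. Then there are a set $Q_i\subseteq Q$ and a trail from which the first-UIP scheme learns $C_i\vee O_i\vee Q_i\vee z$. In \qcube, this trail is preceded by at most $n$ trails that learn cubes.
\end{lem}

\begin{proof}
Let $C_i=\red(R)$, where $R$ is the resolvent of the light premise $D\ni x$ and of $E\ni\bar x$. Let $\Lambda$ be the set of universal literals of $D$ left of $x$. Then $\Lambda\subseteq R$, and by (L) and (M) no variable of $\Lambda$ is merged in $R$. If $C_i$ is the reduction of an axiom, let $R=E$ be that axiom, let $\Lambda=\emptyset$, and omit everything below that concerns $x$ or $D$. In both cases put
\[
Q_i=\{q_\ell:\ell\in L\setminus\Lambda\}.
\]
The trail has four phases.
\begin{enumerate}
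\item[1.] The preparation sets all existential variables of $\Phi$ except $\var(x)$, in such a way that the existential literals of $R$ are false. It makes $O_i\cup Q_i$ false, the rest of $O\cup Q$ true, and all remaining selectors false.
\item[2.] We decide $\bar z$. We propagate $\bar y$ for all $y\in Y^O$, using the clauses \eqref{c:y} that contain a variable of $O_i$. We propagate $\bar h_\ell$ for all $\ell\notin\Lambda$, using $\bar h_\ell\vee q_\ell\vee z$.
\item[3.] We falsify $\Lambda$ without making a literal of $R$ true, in a way that depends on the system and is described below. Whenever some $\ell\in\Lambda$ becomes false, we propagate $\bar h_\ell$ with $\bar h_\ell\vee\ell\vee z$. If $\Lambda=\emptyset$, this phase is empty.
\item[4.] Now $Y^O\cup H$ is false. We propagate $\bar t$ for all $t\in W_i$ with \eqref{c:wo}. Then $D\vee W_i\vee z$ is unit, and we propagate $x$ with it. The conflict clause is $E\vee W_i\vee z$.
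\end{enumerate}

\smallskip\noindent\emph{There is no earlier conflict.}
No new inner variable is ever true. So all wiring clauses except \eqref{c:os} are protected by their negated new variable, and \eqref{c:os} is protected by $Y^S$. The labels $G$, $S_j$ and $W_j$ with $j<i$ contain a variable that stays unassigned. A label $O_j\cup Q_j$ with $j<i$ contains a true variable. The clauses with label $W_i$ are protected until the last propagation, by the pivot or, in the axiom case, by $W_i$. Hence Lemma~\ref{lem:prep} applies.

Phase~3 contains decisions, so there we must also exclude unwanted unit clauses.

\smallskip\noindent\textbf{Claim.}
\emph{Extend phases 1 and 2 by universal literals other than $\bar v$, by literals $\bar h_\ell$ for which $\ell\in\Lambda$ is false, and possibly by a literal on $\var(x)$. Suppose that some variable of $H$ is still unassigned. Then no clause is conflicting, and every unit clause has the form $\bar h_\ell\vee\ell\vee z$ for a false $\ell\in\Lambda$.}

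\smallskip
To see this, we inspect all clauses. A stored clause with label $O_j\cup Q_j$ is satisfied. Every other stored clause has at least two unassigned label variables. The clauses \eqref{c:y} for the register $O$ are satisfied. The other clauses in \eqref{c:y}, and those in \eqref{c:sw}, \eqref{c:os} and \eqref{c:f}, have two unassigned existential literals. So do the clauses \eqref{c:wo}, namely $\bar t$ and a variable of $H$.

In \eqref{c:h}, only $\bar h_\ell\vee\ell\vee z$ with $\ell\in\Lambda$ can be unsatisfied. This clause is not conflicting, and it is unit only if $\ell$ is false, since $\ell$ is left of $h_\ell$. Each clause in \eqref{c:end} is satisfied, or consists of an unassigned inner literal and the unassigned variable $v$ to its left. The clauses \eqref{c:sel} are satisfied. This proves the claim.

\smallskip
We now carry out phase~3 for $\Lambda\neq\emptyset$. Note that $x$ and the inner variables are right of all literals of $\Lambda$, and that all other existential variables are assigned after phase~2.

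\smallskip\noindent\emph{Case 1: \quni{} or \qany.}
We decide the negations of the literals of $\Lambda$. By the claim, no other propagation intervenes.

\smallskip\noindent\emph{Case 2: \qcdcl.}
Let $\lambda$ be the largest level of a literal in $\Lambda$. We decide all universal variables of level less than $\lambda$ in prefix order, and then the variables of $\Lambda$ on level $\lambda$. These decisions are level-ordered.

None of the decided variables is merged in $R$. We have seen this for the variables of $\Lambda$. Any other decided variable does not occur in $D$ and has level less than $\lambda$, so by (O) it is not merged in $E$. We can therefore choose the values so that no literal of $R$ becomes true, and so that $v$ is true if it is decided. The last decision falsifies a literal of $\Lambda$, so the claim applies up to that point.

\smallskip\noindent\emph{Case 3: \qcube.}
For $\ell\in\Lambda$, let $Z_\ell$ be the cube consisting of $v$, $\ell$ and all existential literals of phases 1 and 2 that are left of $\ell$. It contains the negations of all variables of $O_i$. Likewise, each cube learned for a line $j<i$ contains the negations of all variables of $O_j$, so it is falsified in phase~1.

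Suppose that all cubes $Z_\ell$ have been learned. After phase~2 we decide $v$, which is a level-ordered decision. Every $Z_\ell$ is then unit and propagates $\bar\ell$, as required.

It remains to learn these cubes, which we do one at a time. To learn $Z_\ell$, we run the same phases 1 and 2 and decide $v$. The cubes $Z_{\ell'}$ learned so far propagate $\bar\ell'$. We decide the remaining universal variables and $\var(x)$ in prefix order, making $\ell$ true and the rest of $\Lambda$ false. By the claim, the only propagations by clauses are $\bar h_{\ell'}$ for $\ell'\in\Lambda\setminus\{\ell\}$.

Let $\tau$ be the total assignment obtained by making all remaining inner variables true. The existential literals of $\tau$, together with $v$ and $\ell$, satisfy every clause:
\begin{itemize}
\item stored clauses are satisfied by their labels;
\item \eqref{c:y} is satisfied by $\bar y^O_j$ for the register $O$, and by the register variable for $S$ and $W$;
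\item \eqref{c:sw}, \eqref{c:wo} and \eqref{c:os} are satisfied by $Y^W$, $h_\ell$ and $Y^S$, respectively;
\item \eqref{c:h} is satisfied by $\ell$ and $q_\ell$ for the index $\ell$, and by $\bar h_{\ell'}$ for all other indices $\ell'$;
\item \eqref{c:f} is satisfied by $f$, \eqref{c:end} by $v$ and $\bar z$, and \eqref{c:sel} by the preparation.
\end{itemize}
All universal variables are assigned by now, so every further propagation agrees with $\tau$. Deciding according to $\tau$, we reach $\tau$ without a conflict, and all learned cubes are falsified. We choose the subset consisting of $v$, $\ell$ and all existential literals. Since $\lv(v)\le\lv(\ell)$, the learned cube is $Z_\ell$.

\smallskip\noindent\emph{The learned clause.}
In all cases, conflict analysis of the four-phase trail first resolves over $x$ and obtains $R\vee W_i\vee z$. Resolving away $W_i$ gives $R\vee Y^O\vee H\vee z$. Resolving away $h_\ell$ for $\ell\in\Lambda$ adds nothing, because $\Lambda\subseteq R$. The rest of $H$ and the set $Y^O$ are then replaced by $Q_i$ and $O_i$. Up to the last of these steps an inner variable is present, so nothing is reduced. The last step gives
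\[
\red(R\vee O_i\vee Q_i\vee z)=C_i\vee O_i\vee Q_i\vee z,
\]
as $O_i$, $Q_i$ and $z$ are on level~1.

Each earlier clause of the sequence contains $z$ and an existential literal assigned after $\bar z$. If its latest existential literal lies on the decision level of $\bar z$, the clause has two literals on that level. Otherwise that literal lies on a decision level that begins with a universal decision. In neither case is the clause asserting. The last clause is asserting, since all its existential literals other than $z$ were assigned before $\bar z$.
\end{proof}

\subsection{The characterisation}

\begin{thm}\label{thm:main}
Let $\mathsf A=\qcdcl$ and $\mathsf P=\old$, or let $\mathsf A$ be one of \qcube, \quni, \qany{} and $\mathsf P=\mld$. Let $\Phi$ be a QCNF in $n$ variables.
\begin{enumerate}
\item[(a)] A $\mathsf P$ refutation of $\Phi$ of length $m$ can be transformed in polynomial time into an $\mathsf A$ refutation of $\Phi^*$ that learns only first-UIP clauses. Its size is $O(nm)$, or $O(n^2m)$ for \qcube.
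\item[(b)] If $\Phi=\Psi|_\rho$, then an $\mathsf A$ refutation of $\Psi$ of size $s$ can be transformed in polynomial time into a $\mathsf P$ refutation of $\Phi$ of length $O(s)$. This applies in particular to $\Psi=\Phi^*$.
\item[(c)] A proof system closed under restrictions p-simulates $\mathsf A$ if and only if it p-simulates $\mathsf P$.
\end{enumerate}
Thus $\mathsf P$ is, up to p-equivalence, the weakest proof system that p-simulates $\mathsf A$ and is closed under restrictions.
\end{thm}

\begin{proof}
(a) By Lemma~\ref{lem:normal} we may assume that the refutation is normal, with $m$ lines. We process the lines with Lemmas~\ref{lem:copy} and~\ref{lem:infer}. Since $C_m$ is empty, this ends with the clause $S_m\vee z$. One more application of Lemma~\ref{lem:copy} gives $f\vee z$.

The next trail has an empty preparation. It decides $\bar z$, propagates $f$ with $f\vee z$, and ends with the conflict clause $\bar f\vee v$. This clause is not asserting, because $v$ is unassigned, so we learn $\red(v\vee z)=(z)$. The last trail propagates $z$ and $f'$ and ends with the conflict clause $\bar f'\vee v$. It contains no decision, and its analysis yields $(\bot)$.

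We have used at most $4m+3$ trails for clauses and at most $nm$ trails for cubes. Each has length $O(n)$ and was constructed explicitly.

(b) Apply Proposition~\ref{prop:extract} and then Lemma~\ref{lem:normal}. The last sentence follows from Lemma~\ref{lem:equiv}.

(c) By (b), $\mathsf P$ p-simulates $\mathsf A$, which gives one direction. Conversely, let $\mathsf P'$ be closed under restrictions and p-simulate $\mathsf A$. Given a $\mathsf P$ refutation of $\Phi$, we construct an $\mathsf A$ refutation of $\Phi^*$ by (a) and translate it into $\mathsf P'$. By Lemma~\ref{lem:equiv}, we can restrict it to a $\mathsf P'$ refutation of $\Phi$.

Finally, $\mathsf P$ is itself closed under restrictions by Lemma~\ref{lem:normal}.
\end{proof}

The detour through $\Phi^*$ cannot be avoided.

\begin{cor}\label{cor:notclosed}
\qcdcl{} is not p-equivalent to any proof system that is closed under restrictions.
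\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}(c), such a system would p-simulate \old{} and hence \qres. But \qcdcl{} does not simulate \qres{} \cite{BB23}.
\end{proof}

\section{The simulation order of the calculi}\label{sec:order}

By Theorem~\ref{thm:main}, the lower bounds for QCDCL that survive re-encoding are exactly the lower bounds for \old{} and \mld. We now obtain such bounds from lower bounds for \qres. Throughout this section, $\Psi=\exists X\forall U\exists T\cdot\psi$ has three non-empty blocks.

\subsection{Lower bounds for modified long-distance Q-resolution}

\begin{defi}
Let $\Psi_c=\exists X_c\forall U_c\exists T_c\cdot\psi_c$, for $c\in\{0,1\}$, be two copies of $\Psi$ on disjoint variables, and let $s$ be a new variable. Define
\[
\Psi^\vee=\exists X_0X_1\,\forall U_0U_1\,\exists T_0T_1s\cdot\{C\vee s:C\in\psi_0\}\cup\{C\vee\bar s:C\in\psi_1\}.
\]
\end{defi}

The assignment $s=b$ leaves exactly the copy $\Psi_b$. A refutation may merge variables while it works on either copy. When the last literal of the innermost block disappears, however, (M) demands one premise without merged variables. We show that such premises alone suffice to refute one copy. The splitting into two derivations follows the pattern of feasible interpolation (cf.~\cite{BCMS17}).

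\begin{thm}\label{thm:liftm}
If $\Psi^\vee$ has an \mld{} refutation of length $m$, then $\Psi$ has a \qres{} refutation of length at most $2m$.
\end{thm}

\begin{proof}
Take a normal refutation with at most $m$ lines. Lines are reduced, so each line either contains a literal of the last block or has only variables from $X_0\cup X_1$. For a clause $C$ and $b\in\{0,1\}$, let $C[b]$ be $C$ without its literals on $U_{1-b}\cup T_{1-b}\cup\{s\}$.

We build \qres{} derivations $\pi_0$ from $\Psi_0$ and $\pi_1$ from $\Psi_1$, adding at most two clauses per line. We maintain the following property.
\begin{quote}
If a line $C$ is non-tautological and not satisfied by $s=b$, then $\pi_0$ or $\pi_1$ contains a subclause of $C[b]$.
\end{quote}
For the empty line, this proves the theorem.

If $C$ is an axiom that $s=b$ does not satisfy, then $C[b]\in\psi_b$, and we add it to $\pi_b$. Now let $C=\red(R)$ be non-tautological, where $R$ is the resolvent of the light premise $D$ and of $E$.

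\smallskip\noindent\emph{Case 1: the pivot is in $X_0\cup X_1$, or $R$ contains a literal of the last block.}
If $R$ contains a literal of the last block, nothing is reduced. If it does not, then the pivot is in $X_0\cup X_1$ and the premises have no universal literals. So $C=R$, and both premises are non-tautological. Fix $b$ such that $s=b$ does not satisfy $C$.

If the pivot variable is $s$, let $F$ be the premise whose pivot literal is false under $s=b$. The property applies to $F$, and $F[b]\subseteq C[b]$.

For any other pivot, $s=b$ satisfies neither premise, so we have derived clauses $D'\subseteq D[b]$ and $E'\subseteq E[b]$. If one of them lacks the pivot variable, it is a subclause of $C[b]$. Otherwise they share a variable, so they belong to the same derivation $\pi_c$. We add their resolvent to $\pi_c$. It is a subclause of $C[b]$ and hence non-tautological.

\smallskip\noindent\emph{Case 2: the pivot is in the last block, and $R$ contains no literal of that block.}
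Then $C$ consists of the literals of $R$ on $X_0\cup X_1$, and $C[0]=C[1]=C$. All universal variables are left of the pivot, so $D$ is non-tautological by (M). The only literal of $D$ in the last block is its pivot literal $x$.

If $\var(x)\in T_c$, let $b=1-c$. If $\var(x)=s$, let $b$ be the value that falsifies $x$. In both cases $s=b$ does not satisfy $D$, and $D[b]$ has no literal of the last block. One of the two derivations contains a clause $D'\subseteq D[b]$. We add $\red(D')$ to that derivation. It has no universal literals, so it is a subclause of $C$.
\end{proof}

\subsection{Lower bounds for ordered long-distance Q-resolution}

For \old{} it is enough to add one universal literal to every clause. Extra universal literals have been used before to obstruct long-distance steps in particular formulas \cite{BCJ19}.

\begin{defi}
With new variables $y$ and $w$, define
\[
\Psi^+=\exists X\,\forall U\,\exists y\,\forall w\,\exists T\cdot\{(y)\}\cup\{C\vee w:C\in\psi\}.
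\]
\end{defi}

\begin{thm}\label{thm:lifto}
If $\Psi^+$ has an \old{} refutation of length $m$, then $\Psi$ has a \qres{} refutation of length at most $2m$.
\end{thm}

\begin{proof}
Take a normal refutation with at most $m$ lines. The axiom $(y)$ cannot be used as a premise, so $y$ does not occur. Hence each line contains a $T$-literal or only $X$-literals. By induction, each line with a $T$-literal contains $w$.

Suppose that some line is tautological, and let $K$ be the last such line. It contains a $T$-literal and a merged variable $u\in U$, and it is a premise of a later step. If the pivot of that step is in $X$, the resulting line is again tautological, contrary to the choice of $K$. If the pivot is in $T$, then $K$ is not the light premise, by (M). So the other premise is light. It contains $w$, which is left of the pivot, and $\lv(w)>\lv(u)$. This contradicts (O).

So no line is tautological. No resolvent is tautological before reduction either. For pivots in $T$ this follows from (L). For pivots in $X$, the resolvent is itself a line or has no universal literal. Deleting $w$ from all lines now gives a normal \qres{} refutation of $\Psi$.
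\end{proof}

\subsection{The separations}

The formula $\Eq_n$ of \cite{BBH19} has the prefix $\exists x_1\dots x_n\forall u_1\dots u_n\exists t_1\dots t_n$ and the axioms
\[
\bar t_1\vee\dots\vee\bar t_n,\qquad x_i\vee u_i\vee t_i,\qquad \bar x_i\vee\bar u_i\vee t_i\qquad(i\in[n]).
\]

\begin{thm}[\cite{BBH19}]\label{thm:eq}
Every \qres{} refutation of $\Eq_n$ has length $2^{\Omega(n)}$.
\end{thm}

\begin{thm}\label{thm:chain}
In each row of the following table, the formula requires refutations of length $2^{\Omega(n)}$ in the first calculus and has refutations of length $O(n)$ in the second.
\[
\begin{array}{l|l|l}
\text{formula}&\text{hard for}&\text{easy for}\\\hline
\Eq_n&\qres&\old\\
\Eq_n^+&\old&\mld\\
\Eq_n^\vee&\mld&\ld
\end{array}
\]
\end{thm}

\begin{proof}
The lower bounds follow from Theorems~\ref{thm:eq}, \ref{thm:lifto} and~\ref{thm:liftm}.

For the upper bound on $\Eq_n^+$, we derive the clauses
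\[
K_i=\bigvee_{j\le i}(u_j\vee\bar u_j)\vee\bigvee_{j>i}\bar t_j\vee w\qquad(i=0,\dots,n).
\]
The clause $K_0$ is an axiom. We resolve $K_{i-1}$ with each of the two axioms containing $t_i$. These axioms are the light premises, and the only universal variable they share with $K_{i-1}$ is $w$, which is not merged. We then resolve the two results over $x_i$, which has no universal variable to its left. This gives $K_i$, and $\red(K_n)=(\bot)$. Without $w$, the same steps refute $\Eq_n$. That formula has a single universal block, so (O) holds as well.

For $\Eq_n^\vee$, we first work in copy $0$. Resolving over $x_i$ gives $u_i\vee\bar u_i\vee t_i\vee s$ for each $i$. We resolve these clauses one after another into $\bar t_1\vee\dots\vee\bar t_n\vee s$ and obtain $s\vee\bigvee_i(u_i\vee\bar u_i)$. Copy $1$ gives the analogous clause with $\bar s$. We resolve the two over $s$ and reduce to $(\bot)$. In the steps with a pivot in the last block, the premises share no universal variable, so (L) holds.
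\end{proof}

Together with Theorem~\ref{thm:main}, this completes Figure~\ref{fig:order}.

\begin{cor}\label{cor:final}
Every QCNF that has $\Eq_n^\vee$ as a restriction requires refutations of size $2^{\Omega(n)}$ in \qcdcl, \qcube, \quni{} and \qany, although $\Eq_n^\vee$ has \ld{} refutations of length $O(n)$.
\end{cor}

By the remark after Proposition~\ref{prop:extract}, this lower bound holds for every choice of reductions during propagation. It therefore includes the system used to characterise \mld{} in \cite{BB24}. Theorems~\ref{thm:liftm} and~\ref{thm:lifto} also lift the \qres{} lower bounds for the parity formulas \cite{BCJ19} and for the random QBFs of \cite{BBH19}.

\section{Comparison to earlier simulations through preprocessing}\label{sec:compare}

The idea of steering a solver with auxiliary variables comes from SAT. Beame, Kautz and Sabharwal \cite{BKS04} add variables that record a given resolution proof, and they use closure under restrictions to draw conclusions about clause learning. Hertel, Bacchus, Pitassi and Van Gelder \cite{HBPV08}, Buss, Hoffmann and Johannsen \cite{BHJ08}, and Beame and Sabharwal \cite{BS14} give preprocessing steps after which models of clause learning without restarts simulate resolution. Our selectors and our use of closure follow this line of work.

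The obstacle in those papers is the lack of restarts. In QCDCL, restarts are available, and the obstacle is that the prefix forces irrelevant decisions. The absorption argument of \cite{PD11,AFT11} and its adaptation in \cite{BB23} decide only literals of the clauses under consideration, so they do not apply. The labels of Section~\ref{sec:main} replace that argument.

For QBF, B\"ohm and Beyersdorff \cite{BB26} recently used preprocessing to simulate the core of the solver CAQE by QCDCL. Their result concerns formulas with prefix $\exists\forall\exists$ and does not count purely propositional steps. Theorem~\ref{thm:main} holds for all prefixes and counts every step.

Finally, unrestricted preprocessing can hide all differences between QBF proof systems if it is given a bound on the proof size \cite{PS10}. Our map is given no such bound. By Theorem~\ref{thm:main}(b), it also adds no power beyond the calculus being characterised.

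\section{Conclusion}\label{sec:concl}

We have identified the weakest calculus closed under restrictions that simulates standard QCDCL. It is \old{} without cube learning and \mld{} with it, and both are exponentially weaker than \ld. This divides the weaknesses of QCDCL into two kinds. Those relative to its own calculus are removed by one fixed re-encoding. Those relative to \ld, as in Corollary~\ref{cor:final}, come from conflict analysis itself.

Our simulation is a statement about proof systems. It uses the nondeterminism of the models in \cite{BB23,BPB24a}: the choice of decisions, of restarts, of the next unit or conflict clause, and of initial cubes. It does not show that a given heuristic finds the short runs. This suggests the following questions.
\begin{itemize}
\item Does Theorem~\ref{thm:main} hold for every fixed order of unit propagation, or without restarts?
\item Which calculi correspond, in the same sense, to QCDCL with dependency schemes \cite{CM25}?
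\item Can a lighter form of Definition~\ref{def:star} help solvers on practical instances?
\end{itemize}

\begin{thebibliography}{HBPV08}

\bibitem[AFT11]{AFT11} A.~Atserias, J.~K. Fichte, and M.~Thurley. Clause-learning algorithms with many restarts and bounded-width resolution. \emph{J. Artif. Intell. Res.}, 40:353--373, 2011.

\bibitem[BB23a]{BB23} O.~Beyersdorff and B.~B\"ohm. Understanding the relative strength of QBF CDCL solvers and QBF resolution. \emph{Log. Methods Comput. Sci.}, 19(2), 2023. arXiv:2109.04862.

\bibitem[BB23b]{BB23g} B.~B\"ohm and O.~Beyersdorff. Lower bounds for QCDCL via formula gauge. \emph{J. Autom. Reason.}, 67, 2023.

\bibitem[BB24]{BB24} B.~B\"ohm and O.~Beyersdorff. QCDCL vs QBF resolution: Further insights. \emph{J. Artif. Intell. Res.}, 81:741--769, 2024.

\bibitem[BB26]{BB26} B.~B\"ohm and O.~Beyersdorff. Towards understanding the complexity of CAQE: A proof-theoretic analysis of its core procedure. In \emph{Proc. SAT}, 2026. Full version: arXiv:2611.19613.

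\bibitem[BBH19]{BBH19} O.~Beyersdorff, J.~Blinkhorn, and L.~Hinde. Size, cost, and capacity: A semantic technique for hard random QBFs. \emph{Log. Methods Comput. Sci.}, 15(1), 2019.

\bibitem[BCJ19]{BCJ19} O.~Beyersdorff, L.~Chew, and M.~Janota. New resolution-based QBF calculi and their proof complexity. \emph{ACM Trans. Comput. Theory}, 11(4), 2019.

\bibitem[BCMS17]{BCMS17} O.~Beyersdorff, L.~Chew, M.~Mahajan, and A.~Shukla. Feasible interpolation for QBF resolution calculi. \emph{Log. Methods Comput. Sci.}, 13(2), 2017.

\bibitem[BHJ08]{BHJ08} S.~R. Buss, J.~Hoffmann, and J.~Johannsen. Resolution trees with lemmas: Resolution refinements that characterize DLL algorithms with clause learning. \emph{Log. Methods Comput. Sci.}, 4(4), 2008.

\bibitem[BJ12]{BJ12} V.~Balabanov and J.-H.~R. Jiang. Unified QBF certification and its applications. \emph{Formal Methods Syst. Des.}, 41(1):45--65, 2012.

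\bibitem[BKS04]{BKS04} P.~Beame, H.~Kautz, and A.~Sabharwal. Towards understanding and harnessing the potential of clause learning. \emph{J. Artif. Intell. Res.}, 22:319--351, 2004.

\bibitem[BPB24a]{BPB24a} B.~B\"ohm, T.~Peitl, and O.~Beyersdorff. QCDCL with cube learning or pure literal elimination -- what is best? \emph{Artif. Intell.}, 336:104194, 2024.

\bibitem[BPB24b]{BPB24b} B.~B\"ohm, T.~Peitl, and O.~Beyersdorff. Should decisions in QCDCL follow prefix order? \emph{J. Autom. Reason.}, 68, 2024.

\bibitem[BS14]{BS14} P.~Beame and A.~Sabharwal. Non-restarting SAT solvers with simple preprocessing can efficiently simulate resolution. In \emph{Proc. AAAI}, 2014.

\bibitem[CM25]{CM25} A.~Choudhury and M.~Mahajan. On the interplay of cube learning and dependency schemes in QCDCL proof systems. In \emph{Proc. FSTTCS}, 2025. arXiv:2510.05876.

\bibitem[HBPV08]{HBPV08} P.~Hertel, F.~Bacchus, T.~Pitassi, and A.~Van~Gelder. Clause learning can effectively p-simulate general propositional resolution. In \emph{Proc. AAAI}, 2008.

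\bibitem[KKF95]{KKF95} H.~Kleine~B\"uning, M.~Karpinski, and A.~Fl\"ogel. Resolution for quantified Boolean formulas. \emph{Inf. Comput.}, 117(1):12--18, 1995.

\bibitem[Lon12]{Lon12} F.~Lonsing. \emph{Dependency Schemes and Search-Based QBF Solving: Theory and Practice}. PhD thesis, Johannes Kepler University Linz, 2012.

\bibitem[MS24]{MS24} M.~Mahajan and G.~Sood. QBF merge resolution is powerful but unnatural. \emph{Log. Methods Comput. Sci.}, 20(3), 2024.

\bibitem[PD11]{PD11} K.~Pipatsrisawat and A.~Darwiche. On the power of clause-learning SAT solvers as resolution engines. \emph{Artif. Intell.}, 175(2):512--525, 2011.

\bibitem[PS10]{PS10} T.~Pitassi and R.~Santhanam. Effectively polynomial simulations. In \emph{Proc. Innovations in Computer Science}, 2010.

\bibitem[ZM02]{ZM02} L.~Zhang and S.~Malik. Conflict driven learning in a quantified Boolean satisfiability solver. In \emph{Proc. ICCAD}, pages 442--449, 2002.

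\end{thebibliography}

\end{document}
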